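\documentclass[10pt]{amsart}

\usepackage{amsmath, amssymb}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\EE}{\mathbf{E}}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\PGL}{PGL}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{rema}[prop]{Remark}
\newtheorem{exam}[prop]{Example}
\newtheorem{ques}[prop]{Question}
\newtheorem{conj}[prop]{Conjecture}
\newtheorem{defi}[prop]{Definition}

\title[Good reduction of complete intersections]{Hodge numbers, good reduction and the generic Shafarevich problem for complete intersections}
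\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Javanpeykar and Loughran conjectured that only finitely many smooth complete intersections of a given type have good reduction outside a given finite set of primes. For hypersurfaces over $\QQ$ of large dimension, and of degree large in terms of the dimension, Lawrence and Venkatesh showed that those with good reduction are not Zariski dense.

We remove the restrictions on the degree and the codimension. There is an absolute constant $\nu_0$ such that, for every type of Hodge level at least $\nu_0$, the conjecture holds over $\QQ$ on a dense open subset of the Hilbert scheme which is independent of the set of primes. This covers every multidegree in dimension at least $\nu_0$, except intersections of fewer than $\nu_0$ quadrics.

The new ingredient is an estimate for the distribution of the Hodge numbers of a complete intersection which is uniform in the number and the degrees of the equations.
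\end{abstract}
\maketitle

\section{Introduction}

Good reduction is a severe constraint on a variety over a number field. By Faltings' theorem \cite{Fa}, only finitely many curves of a given genus $g\ge2$ have good reduction outside a given finite set of places. One expects the same for many other families with a quasi-finite period map, and the most explicit such families are the complete intersections.

A \emph{type} is a tuple $T=(d_1,\dots,d_c;n)$ of integers with $c,n\ge1$ and $2\le d_1\le\cdots\le d_c$. A complete intersection of type $T$ is an $n$-dimensional subscheme of $\PP^{n+c}$ defined by forms of degrees $d_1,\dots,d_c$. Javanpeykar and Loughran proposed the following in \cite{JL}.

\begin{conj}\label{c.JL} \emph{(Shafarevich conjecture for complete intersections)}\\
Let $K$ be a number field, $S$ a finite set of finite places of $K$ and $T$ a type. Up to projective equivalence over $K$, only finitely many smooth complete intersections of type $T$ over $K$ have good reduction outside $S$.
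\end{conj}

They proved it for the types of Hodge level at most one and for sextic surfaces. Here the \emph{Hodge level} is the largest value of $|p-q|$ with $h^{p,q}\neq0$. Andr\'e \cite{An2} had treated polarized K3 surfaces and cubic fourfolds. These proofs attach an abelian variety to each member of the family, and no such construction is available for a general type.

The first problem for a general type is to prove finiteness away from a proper closed subset. Let $\cH_T$ be the Hilbert scheme of smooth complete intersections of type $T$.

\begin{ques}\label{q.generic} \emph{(Generic Shafarevich problem)}\\
Is there a dense open subset of $\cH_{T,\QQ}$ on which Conjecture \ref{c.JL} holds for $K=\QQ$ and every $S$?
\end{ques}

Lawrence and Venkatesh \cite{LV} gave a criterion, in terms of monodromy and Hodge numbers, for the $S$-integral points on the base of a family not to be Zariski dense. They verified it for hypersurfaces with $n\ge n_0$ and $d\ge d_0(n)$. Baldi, Klingler and Ullmo \cite{BKU1, BKU2} combined this with their theorem on Hodge loci to answer Question \ref{q.generic} for the same hypersurfaces. In related directions, Lawrence and Sawin \cite{LS} proved finiteness for hypersurfaces in abelian varieties, and Ellenberg, Lawrence and Venkatesh \cite{ELV} proved subpolynomial bounds for the number of integral points of bounded height. To our knowledge, Zariski non-density was not known for any type of large Hodge level with $c\ge2$, or for cubic hypersurfaces of large dimension.

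In this paper we answer Question \ref{q.generic} for all types of large Hodge level. Put
\[
\nu(T)=\begin{cases} n & \text{if } d_c\ge3,\\ \min(n,c) & \text{if } d_1=\cdots=d_c=2.\end{cases}
\]
The Hodge level of $T$ is at most $\nu(T)$ (cf. Remark \ref{r.level}).

\begin{theo}\label{t.intro} (Theorem \ref{t.main})
There is an absolute constant $\nu_0$ with the following property. For every type $T$ with $\nu(T)\ge\nu_0$ there is a dense open subscheme $\cH_T^\circ\subset\cH_{T,\QQ}$, invariant under projective transformations, such that for every finite set $S$ of primes the members of $\cH_T^\circ(\QQ)$ with good reduction outside $S$ form finitely many projective equivalence classes over $\QQ$.
\end{theo}

The open subset contains every rational point whose Mumford--Tate group is generic.

\begin{coro}\label{c.intro} (Corollary \ref{c.main})
Let $\nu(T)\ge\nu_0$ and let $S$ be a finite set of primes. The complete intersections of type $T$ over $\QQ$ with good reduction outside $S$ are not Zariski dense in $\cH_{T,\QQ}$. Up to projective equivalence, only finitely many of them are Hodge generic.
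\end{coro}

For instance, both statements apply to cubic hypersurfaces of dimension at least $\nu_0$, and to Calabi--Yau complete intersections of dimension at least $\nu_0$ and arbitrary multidegree.

We use the criterion of \cite{LV} as it stands, and we pass from non-density to finiteness as in \cite{BKU2}. Our contribution is the verification of the criterion. In \cite{LV} this is done by letting $d\to\infty$ with $n$ fixed, so that the normalized Hodge numbers converge to the Eulerian distribution. That limit says nothing about small degrees or about a growing number of equations. We prove the following uniform estimate instead.

\begin{theo}\label{t.introHodge} (Theorem \ref{t.hodge})
There is an absolute constant $C$ with the following property. Let $T$ be a type with $\nu=\nu(T)\ge2$. Let $h_0^{p,n-p}$ be its primitive Hodge numbers and let $b$ be their sum. Then
\[
\max_p h_0^{p,n-p}\le\frac{Cb}{\sqrt\nu},\qquad
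\sum_p\Big(p-\frac n2\Big)^2h_0^{p,n-p}\le\frac{7\nu b}{3}.
\]
\end{theo}

The proof reduces complete intersections to hypersurfaces. We distribute the dimension $n$ at random among the $c$ equations and show that the Hodge numbers are dominated by a mixture of convolutions of log-concave sequences, one sequence for each equation. All but an exponentially small part of this mixture has variance comparable to $\nu$.

We do not prove Conjecture \ref{c.JL} in full for these types. The complement of $\cH_T^\circ$ and number fields other than $\QQ$ are not treated (cf. \S\ref{s.disc}). The constant $\nu_0$ is effective, but our estimates give a very large value.

\medskip

\noindent\textbf{Notation}. We write $r=n+c$. For a finite set $S$ of primes, $\ZZ[1/S]$ is the ring obtained by inverting them. For fixed degrees $d_1,\dots,d_c$ and $p,q\ge0$, we put $h_0^{p,q}=h^{p,q}(X)-\delta_{pq}$, where $X$ is a smooth complex complete intersection of these degrees and of dimension $p+q$. We put $b_j=\sum_{p+q=j}h_0^{p,q}$ and $b=b_n$.

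\section{Preliminaries}\label{s.prelim}

This section collects the published results on which the proof depends, together with an elementary lemma on log-concave sequences.

\subsection{Hilbert schemes and good reduction}

The smooth complete intersections of type $T$ form an open subscheme $\cH_T$ of the Hilbert scheme of $\PP^r_\ZZ$. It is quasi-projective, and $\cH_{T,\QQ}$ is smooth and geometrically irreducible (cf. \cite{Ben, JL}).

\begin{defi}
A smooth complete intersection $X\subset\PP^r_\QQ$ of type $T$ has \emph{good reduction outside $S$} if it is equivalent under $\PGL_{r+1}(\QQ)$ to the generic fiber of a point of $\cH_T(\ZZ[1/S])$.
\end{defi}

One gets the same notion by asking for a smooth model separately at each $p\notin S$. Indeed, these models are given by $\ZZ_{(p)}$-lattices in $\QQ^{r+1}$, which may be taken to be standard for almost all $p$, and such lattices come from a single free $\ZZ[1/S]$-module.

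\begin{theo}\cite[\S4]{JL}\label{t.twists}
Let $T$ be a type with $n\ge3$ which is not that of a quadric hypersurface, and let $X\in\cH_T(\QQ)$. The members of $\cH_T(\QQ)$ which have good reduction outside $S$ and are projectively equivalent to $X$ over $\overline\QQ$ form finitely many projective equivalence classes over $\QQ$.
\end{theo}

\subsection{Periods and monodromy}

The primitive middle cohomology of the universal family is a polarized integral variation of Hodge structure $\VV$ of rank $b$ on $\cH_{T,\CC}$. Let $V$ be a rational fiber of $\VV$. Let $G$ be the identity component of its isometry group, so that $G=\mathrm{Sp}(V)$ for odd $n$ and $G=\mathrm{SO}(V)$ for even $n$.

Let $\fg$ be the Lie algebra of the group of similitudes of $V$. As a Hodge structure of weight zero, it is $\QQ\oplus(\mathrm{Sym}^2V)(n)$ for odd $n$ and $\QQ\oplus(\wedge^2V)(n)$ for even $n$. The numbers
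\[
h^k=\dim\fg^{k,-k}=h^{-k}\qquad(k\in\ZZ)
\]
are called the \emph{adjoint Hodge numbers}.

\begin{theo}\label{t.classical}
Suppose that $n\ge3$, and that $T$ is not the type of a quadric or of an intersection of two quadrics.
\begin{enumerate}
\item \emph{\cite{Fl}} For every $X\in\cH_T(\CC)$, the differential of the period map $H^1(X,T_X)\to\fg^{-1,1}$ is injective.
\item \emph{\cite{Bea}, \cite[\S4.4]{De2}} The Zariski closure of the monodromy group of $\VV$ contains $G$.
\end{enumerate}
\end{theo}

\subsection{Hodge loci}

Consider a polarized integral variation of Hodge structure on a smooth connected complex quasi-projective variety $B$. A point of $B$ is \emph{Hodge generic} if its Mumford--Tate group is the generic Mumford--Tate group $M$. Such points exist.

\begin{theo}\cite{An1, Sch}\label{t.andre}
The identity component of the Zariski closure of the monodromy group is a normal subgroup of the derived group of $M$. If it is trivial, then the period map is constant.
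\end{theo}

\begin{defi}
The \emph{Hodge locus of positive period dimension} is the union of the irreducible closed subvarieties of $B$ which contain no Hodge generic point and on which the period map is not constant.
\end{defi}

\begin{theo}\cite[Theorem 1.5]{BKU1}\label{t.BKU}
Suppose that the adjoint group of $M$ is absolutely simple, and that its Lie algebra has a nonzero Hodge component of type $(k,-k)$ for some $k\ge3$. Then the Hodge locus of positive period dimension is a proper Zariski closed subset of $B$.
\end{theo}

\subsection{The criterion of Lawrence and Venkatesh}

List the integers $k$ in decreasing order, each repeated $h^k$ times. For an integer $0\le y\le\dim\fg$, let $\tau(y)$ be the sum of the first $y$ terms of this list. Extend $\tau$ to $[0,\dim\fg]$ by linear interpolation. We state the criterion only for families of complete intersections.

\begin{theo}\cite[Theorem 10.1]{LV}\label{t.LV}
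Let $Y$ be a smooth quasi-projective scheme over $\ZZ[1/S]$ such that $Y_\CC$ is connected of dimension $e$, and let $Y\to\cH_T$ be a morphism. Suppose that the Zariski closure of the monodromy group of the pullback of $\VV$ to $Y_\CC$ contains $G$, and that
\begin{equation}\label{e.LV}
\sum_{k>0}h^k\ge h^0+e,\qquad
\sum_{k>0}kh^k>\tau(h^0+e)+\tau\Big(\frac32h^0+e\Big).
\end{equation}
Then $Y(\ZZ[1/S])$ is not Zariski dense in $Y_\QQ$.
\end{theo}

\subsection{Log-concave sequences}

We call a finitely supported sequence $(a_j)_{j\in\ZZ}$ of nonnegative numbers \emph{log-concave} if its support is an interval and $a_j^2\ge a_{j-1}a_{j+1}$ for all $j$. This property is preserved by convolution \cite[Proposition 2]{St} and by restriction to an arithmetic progression. Much better constants in the next lemma can be found in \cite{BMM}.

\begin{lemm}\label{l.logconcave}
Let $\xi$ be an integer-valued random variable with a log-concave distribution and positive variance. Then $\Prob(\xi=j)\le42/\sqrt{\Var\xi}$ for all $j$.
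\end{lemm}
\begin{proof}
Write $\pi_j=\Prob(\xi=j)$. After a translation, we may assume that the largest value is $\pi_0$. Put $l=\lceil2/\pi_0\rceil\le3/\pi_0$. The sequence is nonincreasing for $j\ge0$, so $(l+1)\pi_l\le1$ and $\pi_l\le\pi_0/2$. Log-concavity then gives $\pi_j\le\pi_02^{-j/l}$ for $j\ge l$. The same argument applies to negative indices. Hence $\pi_j\le2\pi_0x^{|j|}$ for all $j$, where $x=2^{-1/l}\le1-1/(2l)$. It follows that
\[
\Var\xi\le\sum_jj^2\pi_j\le4\pi_0\frac{x(1+x)}{(1-x)^3}\le64\pi_0l^3\le\frac{1728}{\pi_0^2},
\]
and $1728<42^2$.
\end{proof}

\section{From hypersurfaces to complete intersections}\label{s.model}

In this section we construct a random variable whose distribution dominates the normalized Hodge numbers up to a factor of $7$.

\subsection{Generating functions}

Let $H(y,z)=\sum_{p,q}h_0^{p,q}y^pz^q$ be the generating function for the degrees $d_1,\dots,d_c$, and let $H_d(y,z)$ be the corresponding series for hypersurfaces of degree $d$. Put
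\[
F_d(y,z)=1+(1+y)(1+z)H_d(y,z).
\]
Hirzebruch's formula, in the form given in \cite[Th\'eor\`eme 2.3]{De1}, shows that
\begin{equation}\label{e.product}
1+(1+y)(1+z)H(y,z)=\prod_{i=1}^cF_{d_i}(y,z).
\end{equation}
By Griffiths' description \cite{Gr} of the cohomology of the Fermat hypersurface, the coefficient of $y^pz^q$ in $H_d$ is
\begin{equation}\label{e.fermat}
\#\Big\{v\in\{1,\dots,d-1\}^{p+q+2}\ :\ \sum_jv_j=(p+1)d\Big\}.
\end{equation}

For $k\ge0$ define a finite set and a function on it by
\[
\Omega_{d,k}=\{0,\dots,d-1\}\times\{1,\dots,d-1\}^k,\qquad
P_{d,k}(u_0,\dots,u_k)=\Big\lfloor\frac{u_0+\cdots+u_k}{d}\Big\rfloor .
\]

\begin{lemm}\label{l.factor}
The coefficient of $y^pz^{k-p}$ in $F_d$ is the number of elements of $\Omega_{d,k}$ at which $P_{d,k}=p$. It is also the coefficient of $t^{(p+1)d}$ in
\begin{equation}\label{e.boxes}
(1+t+\cdots+t^{d-1})(t+\cdots+t^{d-1})^k(t+\cdots+t^d).
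\end{equation}
\end{lemm}
\begin{proof}
We have $P_{d,k}(u)=p$ if and only if there is a (necessarily unique) $u_{k+1}\in\{1,\dots,d\}$ with $u_0+\cdots+u_{k+1}=(p+1)d$. So the last two numbers in the statement agree.

From such a tuple $(u_0,\dots,u_{k+1})$, delete $u_0$ if it equals $0$, and delete $u_{k+1}$ if it equals $d$. By \eqref{e.fermat}, the tuples from which we delete nothing, only $u_0$, only $u_{k+1}$, or both are counted by the coefficients of $y^pz^{k-p}$ in $H_d$, $zH_d$, $yH_d$ and $1+yzH_d$ respectively. The term $1$ accounts for the empty tuple, which occurs when $k=0$. These four series add up to $F_d$.
\end{proof}

We regard $P_{d,k}$ as a random variable for the uniform measure on $\Omega_{d,k}$.

\begin{lemm}\label{l.onefactor}
The variable $P_{d,k}$ has a log-concave distribution with mean $k/2$. If $d\ge3$, then $k/36\le\Var P_{d,k}\le k/3$. If $d=2$, then the variance is $1/4$ for odd $k$ and $0$ for even $k$.
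\end{lemm}
\begin{proof}
Log-concavity follows from \eqref{e.boxes}. Put $s=u_1+\cdots+u_k$ and let $\theta$ be the fractional part of $s/d$. Given $s$, the variable $P_{d,k}$ equals $\lfloor s/d\rfloor+1$ with probability $\theta$ and $\lfloor s/d\rfloor$ otherwise. Its conditional mean is $s/d$ and its conditional variance is $\theta(1-\theta)$. Each $u_j$ with $j\ge1$ has mean $d/2$ and variance $d(d-2)/12$. Hence
\[
\EE P_{d,k}=\frac k2,\qquad
\Var P_{d,k}=\frac{k(d-2)}{12d}+\EE\big(\theta(1-\theta)\big).
\]
The last term lies in $[0,1/4]$ and vanishes for $k=0$. This gives the bounds for $d\ge3$. For $d=2$ we have $s=k$, which gives the last assertion.
\end{proof}

\subsection{A random model}\label{s.random}

Let
\[
\Omega=\bigsqcup_{\substack{k_1,\dots,k_c\ge0\\ k_1+\cdots+k_c=n}}\Omega_{d_1,k_1}\times\cdots\times\Omega_{d_c,k_c},
\]
with the uniform probability measure. We consider on $\Omega$ the random variables $\mathbf k=(k_1,\dots,k_c)$ and $P=\sum_iP_{d_i,k_i}$. The probability of a given value of $\mathbf k$ is proportional to $\prod_i(d_i-1)^{k_i}$. Given $\mathbf k$, the summands of $P$ are independent.

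\begin{prop}\label{p.dominate}
Suppose that $\nu(T)\ge2$. Then $\#\Omega\le7b$, and
\[
h_0^{p,n-p}\le7b\cdot\Prob(P=p)\quad\text{for all } p.
\]
\end{prop}
\begin{proof}
By \eqref{e.product} and Lemma \ref{l.factor}, the number of elements of $\Omega$ with $P=p$ is the coefficient of $y^pz^{n-p}$ in $(1+y)(1+z)H$. This is at least $h_0^{p,n-p}$, so it suffices to prove the first assertion. Summing over $p$, we also find
\[
\#\Omega=b_n+2b_{n-1}+b_{n-2}.
\]

Since $\#\Omega_{d,k}=d(d-1)^k$, we have
\[
F_d(t,t)=\frac{d}{1-(d-1)t},\qquad H_d(t,t)=\frac{d-1}{(1+t)(1-(d-1)t)}.
\]
Telescoping the product in \eqref{e.product} gives
\[
\sum_jb_jt^j=\sum_{i=1}^cH_{d_i}(t,t)\prod_{l<i}F_{d_l}(t,t).
\]
A summand with $i\ge2$ is the product of $(1-(d_1-1)t)^{-1}$ and a series with nonnegative coefficients and positive constant term. So its coefficients are positive and nondecreasing.

The coefficients $e_j$ of the first summand satisfy $e_0=d_1-1$ and $e_j=(d_1-1)(e_{j-1}+(-1)^j)$. If $d_1\ge3$, induction shows that $e_j\ge e_{j-1}\ge2$. If $d_1=2$, then $e_j\in\{0,1\}$, and $c\ge2$ because $\nu(T)\ge2$. In both cases $b_n\ge1$ and $b_j\le b_n+1$ for $j\le n$. Therefore $\#\Omega\le4b_n+3\le7b_n$.
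\end{proof}

\begin{exam}
Let $T=(2,3;2)$. For $\mathbf k=(2,0)$, $(1,1)$ and $(0,2)$, the numbers of elements with $P=0,1,2$ are $(0,6,0)$, $(3,6,3)$ and $(2,20,2)$. Their sum is
\[
(5,32,5)=(1,19,1)+(4,8,4)+(0,5,0).
\]
The three terms come from the K3 surface, its curve section of genus $4$, and its linear section of six points.
\end{exam}

\begin{rema}\label{r.level}
If all $d_i=2$, then $|2P-n|$ is at most the number of odd $k_i$, hence at most $\min(n,c)$. It follows that the Hodge level of any type $T$ is at most $\nu(T)$.
\end{rema}

\begin{rema}
The model is a numerical form of the Cayley trick, which replaces the equations $f_1,\dots,f_c$ by the single equation $\sum y_if_i$ (cf. \cite{DK}). The values of $\mathbf k$ index the maximal simplices in the staircase triangulation of the Cayley polytope of $c$ dilated $n$-simplices. This interpretation is not needed below.
\end{rema}

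\section{The distribution of Hodge numbers}\label{s.hodge}

Throughout this section $\nu=\nu(T)\ge2$. We show that $P$ has variance of order $\nu$ for most values of $\mathbf k$, and deduce Theorem \ref{t.introHodge}.

\subsection{The conditional variance}

Define
\[
K=\sum_{d_i\ge3}k_i,\qquad J=\#\{i: d_i=2 \text{ and } k_i \text{ is odd}\},\qquad w=K+J.
\]
Then $w\le\nu$. By Lemma \ref{l.onefactor}, the conditional distribution of $P$ given $\mathbf k$ is log-concave, and
\begin{equation}\label{e.cond}
\EE(P\mid\mathbf k)=\frac n2,\qquad \frac w{36}\le\Var(P\mid\mathbf k)\le\frac w3.
\end{equation}
Only the quadrics can make $w$ small. When there are few of them, the other equations absorb a definite part of the dimension. When there are many, a definite number of them receive an odd $k_i$.

\begin{lemm}\label{l.w}
We have $\Prob(w\le\nu/100)\le2^{-\lfloor\nu/200\rfloor}$.
\end{lemm}
\begin{proof}
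Let $q$ be the number of indices $i$ with $d_i=2$.

\emph{Case 1: $q<\nu/10$.} In this case $d_c\ge3$ and $\nu=n$. If $q=0$, then $w=n$, so we assume $q\ge1$. The probability that $K=j$ is proportional to $\alpha_j\beta_{n-j}$, where
\[
\sum_j\alpha_jt^j=\prod_{d_i\ge3}\frac1{1-(d_i-1)t},\qquad \beta_l=\binom{l+q-1}{q-1}.
\]
The factor with $i=c$ shows that $\alpha_{j+1}\ge2\alpha_j$. For $l\ge n/2$ we have $\beta_{l-1}/\beta_l=l/(l+q-1)\ge5/6$. Hence
\[
\Prob(K=j+1)\ge\tfrac53\Prob(K=j)\quad\text{for } 0\le j\le n/2.
\]
We apply this $\lfloor n/4\rfloor$ times starting from each $j\le n/4$ and sum over $j$. The result is
\[
\Prob(K\le n/4)\le(3/5)^{\lfloor n/4\rfloor}\le2^{-\lfloor n/200\rfloor}.
\]
This suffices because $w\ge K$.

\emph{Case 2: $q\ge\nu/10$.} We prove the bound conditionally on each possible value of $K$. If $K\ge n/2$, then $w\ge\nu/2$. Otherwise put $l=n-K$ and $\mu=\min(l,q)$, so that $\mu\ge\nu/10$. Given $K$, the tuple $(k_1,\dots,k_q)$ is uniformly distributed among the $q$-tuples of nonnegative integers with sum $l$. For $j\equiv l\pmod2$, the number of these tuples with exactly $j$ odd entries is
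\[
\gamma_j=\binom qj\binom{s+q-1}{q-1},\qquad s=\frac{l-j}2.
\]
Suppose that $j\ge0$ and $j+2\le\mu/4$. Then $q-j-1\ge3q/4$ and $s\ge3\mu/8$. Since $\mu\le q$, we obtain
\[
\frac{\gamma_{j+2}}{\gamma_j}=\frac{(q-j)(q-j-1)}{(j+1)(j+2)}\cdot\frac s{s+q-1}
\ge\frac{9q^2}{\mu^2}\cdot\frac{3\mu}{11q}\ge2.
\]
We apply this $\lfloor\mu/20\rfloor$ times starting from each $j\le\mu/10$; the indices that occur are at most $\mu/5$. Summing over $j$ gives
\[
\Prob(J\le\mu/10\mid K)\le2^{-\lfloor\mu/20\rfloor}\le2^{-\lfloor\nu/200\rfloor}.
\]
This suffices because $w\ge J$ and $\mu/10\ge\nu/100$.
\end{proof}

\subsection{Uniform estimates}

Put
\[
m=\frac1b\max_ph_0^{p,n-p},\qquad
\sigma^2=\frac1b\sum_p\Big(p-\frac n2\Big)^2h_0^{p,n-p}.
\]

\begin{theo}\label{t.hodge}
There is an absolute constant $C$ such that $m\le C/\sqrt\nu$ and $\sigma^2\le7\nu/3$ for every type with $\nu\ge2$.
\end{theo}
\begin{proof}
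By \eqref{e.cond} we have $\EE\big((P-n/2)^2\big)\le\nu/3$. So the bound on $\sigma^2$ follows from Proposition \ref{p.dominate}.

If $w>\nu/100$, then $\Var(P\mid\mathbf k)\ge\nu/3600$, and Lemma \ref{l.logconcave} gives $\Prob(P=p\mid\mathbf k)\le2520/\sqrt\nu$ for every $p$. By Lemma \ref{l.w} and Proposition \ref{p.dominate},
\[
m\le7\Big(\frac{2520}{\sqrt\nu}+2^{-\lfloor\nu/200\rfloor}\Big),
\]
which is at most $C/\sqrt\nu$ for a suitable absolute constant $C$.
\end{proof}

\subsection{Adjoint Hodge numbers}

We next bound all the terms of \eqref{e.LV} by means of $b$, $m$ and $\sigma$.

\begin{lemm}\label{l.adjoint}
If $b\ge3$, then
\[
\dim\fg\ge\frac{b^2}3,\qquad \max_kh^k\le mb^2,\qquad \sum_{k>0}k^2h^k\le b^2\sigma^2.
\]
\end{lemm}
\begin{proof}
Let $x_1,\dots,x_b$ be the numbers $p-n/2$, each repeated $h_0^{p,n-p}$ times. Then $\sum x_i=0$ and $\sum x_i^2=b\sigma^2$. The Hodge weights of $\fg$ consist of one zero and the sums $x_i+x_j$, taken over $i\le j$ for odd $n$ and over $i<j$ for even $n$. Thus $\dim\fg\ge1+b(b-1)/2\ge b^2/3$.

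For a given $k$, at most $mb^2$ ordered pairs $(i,j)$ satisfy $x_i+x_j=k$, and at most $mb$ of them have $i=j$. As $mb\ge1$ and $b\ge3$, we get
\[
h^k\le\tfrac12mb^2+\tfrac12mb+1\le mb^2.
\]
Finally,
\[
2\sum_{k>0}k^2h^k\le\sum_{i\le j}(x_i+x_j)^2=(b+2)b\sigma^2\le2b^2\sigma^2.\qedhere
\]
\end{proof}

\begin{lemm}\label{l.dim}
If $\nu\ge196$, then $b\ge5$ and $\dim\cH_{T,\CC}\le2mb^2$.
\end{lemm}
\begin{proof}
If $d_c\ge3$, then $\#\Omega\ge2^{c+n}$. Otherwise $\#\Omega=2^c\binom{n+c-1}{n}$ with $c\ge3$. In both cases $\#\Omega\ge2^c\binom{n+2}2$. Since $r+1\le2^c(n+1)$ and $n\ge196$, Proposition \ref{p.dominate} gives
\[
b\ge\frac{(r+1)(n+2)}{14}\ge(r+1)\sqrt{n+1}.
\]
In particular $b\ge5$. Moreover $m\ge1/(n+1)$, so $(r+1)^2\le mb^2$.

Let $X\in\cH_T(\CC)$. The normal bundle sequence and the Euler sequence give
\[
\dim\cH_{T,\CC}\le h^0(N_{X/\PP^r})\le(r+1)^2+\dim H^1(X,T_X).
\]
The last term is at most $h^{-1}\le mb^2$ by Theorem \ref{t.classical}(1) and Lemma \ref{l.adjoint}.
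\end{proof}

\begin{prop}\label{p.numerical}
There is an absolute constant $\nu_0\ge196$ such that the following hold whenever $\nu(T)\ge\nu_0$.
\begin{enumerate}
\item The inequalities \eqref{e.LV} hold for all $0\le e\le\dim\cH_{T,\CC}$.
\item We have $h^k\neq0$ for some $k\ge3$.
\end{enumerate}
\end{prop}
\begin{proof}
By Theorem \ref{t.hodge}, $m\le C/\sqrt\nu$ and $m^3\sigma^2\le7C^3/(3\sqrt\nu)$. So we can choose $\nu_0\ge196$ such that $\nu\ge\nu_0$ implies
\begin{equation}\label{e.small}
m\le\frac1{21},\qquad m^{3/2}\sigma<\frac1{392}.
\end{equation}
By Lemmas \ref{l.adjoint} and \ref{l.dim},
\[
\sum_{k>0}h^k=\frac{\dim\fg-h^0}2\ge\Big(\frac16-\frac m2\Big)b^2\ge\frac{b^2}7\ge3mb^2\ge h^0+e.
\]
This is the first inequality of \eqref{e.LV}. It also proves (2), since $h^1+h^2\le2mb^2$.

For the second inequality, let $f$ be the function on $(0,\infty)$ which equals $h^k$ on $(k-1,k]$. It is bounded by $mb^2$ and its integral is at least $b^2/7$. Among nonnegative functions with these two properties, the first moment is smallest for $mb^2$ times the characteristic function of $(0,1/(7m)]$. Hence
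\[
\sum_{k>0}kh^k\ge\int_0^\infty xf(x)\,dx\ge\frac{b^2}{98m}.
\]
On the other hand, the Cauchy--Schwarz inequality applied to the positive part of $\tau'$ gives
\[
\tau(y)\le\Big(y\sum_{k>0}k^2h^k\Big)^{1/2}\le b\sigma\sqrt y.
\]
The two arguments of $\tau$ in \eqref{e.LV} are at most $4mb^2$, which is less than $\dim\fg$. Therefore
\[
\tau(h^0+e)+\tau\Big(\frac32h^0+e\Big)\le4b^2\sigma\sqrt m<\frac{b^2}{98m}
\]
by \eqref{e.small}.
\end{proof}

\section{Complete intersections with good reduction}\label{s.main}

In this section we fix a type $T$ with $\nu(T)\ge\nu_0$ and write $\cH=\cH_T$. Let $E\subset\cH_\CC$ be the Hodge locus of positive period dimension of $\VV$.

\subsection{The exceptional set}

\begin{lemm}\label{l.E}
The derived group of the generic Mumford--Tate group of $\VV$ is $G$. The set $E$ is a proper Zariski closed subset of $\cH_\CC$, invariant under $\PGL_{r+1}(\CC)$.
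\end{lemm}
\begin{proof}
The generic Mumford--Tate group is a connected group of similitudes of $V$. It contains $G$ by Theorems \ref{t.classical}(2) and \ref{t.andre}. So its derived group is $G$, and its adjoint group is absolutely simple because $b\ge5$. By Proposition \ref{p.numerical}(2), Theorem \ref{t.BKU} applies. Invariance holds because $\VV$ is equivariant.
\end{proof}

\begin{lemm}\label{l.constant}
Let $Z\subset\cH_\CC$ be an irreducible closed subvariety on which the period map is constant. Then the points of $Z$ lie in finitely many projective equivalence classes.
\end{lemm}
\begin{proof}
Choose a smooth dense open subset $Z'\subset Z$ over which the first direct image of the relative tangent bundle is locally free and commutes with base change. By Theorem \ref{t.classical}(1), the Kodaira--Spencer map vanishes on $Z'$. Thus holomorphic vector fields on $Z'$ lift locally to the total space. By integrating the lifts, we see that all the fibers over $Z'$ are isomorphic. Their Picard groups are generated by $\cO(1)$ because $n\ge3$, and they are linearly normal. So they are projectively equivalent. We conclude by induction on the dimension, applied to the components of $Z\setminus Z'$.
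\end{proof}

\subsection{Integral points}

\begin{prop}\label{p.integral}
Let $Z\subset\cH_\QQ$ be an irreducible closed subvariety in which the points of $\cH(\ZZ[1/S])$ are Zariski dense. Then either $Z_\CC\subset E$ or the period map is constant on $Z_\CC$.
\end{prop}
\begin{proof}
Since its rational points are dense, $Z$ is geometrically irreducible. Suppose that neither alternative holds. Then $Z_\CC$ contains a Hodge generic point of $\cH_\CC$, by the definition of $E$.

Let $\mathcal Z$ be the closure of $Z$ in $\cH_{\ZZ[1/S]}$ and let $Y_\QQ\to Z$ be a projective resolution of singularities. For some finite set $S'\supset S$, it extends to a projective morphism $Y\to\mathcal Z_{\ZZ[1/S']}$ with $Y$ smooth over $\ZZ[1/S']$. Consider a point of $\cH(\ZZ[1/S])$ whose generic point lies in the open subset of $Z$ over which the resolution is an isomorphism. It is a section of $\mathcal Z$, and it lifts to $Y(\ZZ[1/S'])$ by the valuative criterion of properness. Hence $Y(\ZZ[1/S'])$ is Zariski dense in $Y_\QQ$.

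The pullback of $\VV$ to $Y_\CC$ has the same generic Mumford--Tate group as $\VV$, and its period map is not constant. By Theorem \ref{t.andre} and Lemma \ref{l.E}, its connected algebraic monodromy group is a nontrivial connected normal subgroup of $G$. So it is equal to $G$. Since $\dim Y_\CC\le\dim\cH_\CC$, Proposition \ref{p.numerical}(1) shows that Theorem \ref{t.LV} applies to $Y$. This contradicts the density of $Y(\ZZ[1/S'])$.
\end{proof}

Let $\cH_T^\circ$ be the complement in $\cH_\QQ$ of the Zariski closure of $E\cap\cH(\QQ)$. By Lemma \ref{l.E}, it is a dense open subscheme with $\cH_T^\circ(\QQ)=\cH(\QQ)\setminus E$. It is invariant under $\PGL_{r+1}$, because $\PGL_{r+1}(\QQ)$ is Zariski dense in that group.

\begin{theo}\label{t.main}
For every finite set $S$ of primes, the members of $\cH_T^\circ(\QQ)$ with good reduction outside $S$ form finitely many projective equivalence classes over $\QQ$.
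\end{theo}
\begin{proof}
Every such member is projectively equivalent over $\QQ$ to a point of the set $\Sigma=\cH(\ZZ[1/S])\setminus E$. Let $Z$ be one of the finitely many irreducible components of the Zariski closure of $\Sigma$ in $\cH_\QQ$. Then $\Sigma\cap Z$ is dense in $Z$, and $Z_\CC\not\subset E$. By Proposition \ref{p.integral}, the period map is constant on $Z_\CC$. By Lemma \ref{l.constant}, the set $\Sigma$ therefore meets finitely many projective equivalence classes over $\CC$, and hence over $\overline\QQ$. Theorem \ref{t.twists} completes the proof.
\end{proof}

\begin{coro}\label{c.main}
For every finite set $S$ of primes, the members of $\cH(\QQ)$ with good reduction outside $S$ are not Zariski dense in $\cH_\QQ$. The Hodge generic ones form finitely many projective equivalence classes over $\QQ$.
\end{coro}
\begin{proof}
By Theorem \ref{t.main}, these members lie in the union of $E$ and finitely many orbits of $\PGL_{r+1}$. No orbit is dense, because the period map is constant on an orbit while $\VV$ has infinite monodromy. This proves the first assertion. The second holds because $E$ contains no Hodge generic point.
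\end{proof}

\section{Discussions}\label{s.disc}

\subsection{The Hodge locus}

For $\nu(T)\ge\nu_0$, Theorem \ref{t.main} reduces Conjecture \ref{c.JL} over $\QQ$ to the finitely many components of $E$. These components can carry variations of small level. For example, the hypersurfaces
\[
f(x_0,x_1,x_2,x_3)+x_4^d+\cdots+x_r^d=0
\]
have good reduction at every prime $p\nmid d$ at which the surface $f=0$ has good reduction. Their monodromy comes from a family of surfaces and its cyclic covers, however large $r$ is. This construction has no evident analogue with many equations.

\begin{ques}
Suppose that both $n$ and $c$ are large. Does every subvariety of $E$ with nonconstant period map have a monodromy factor which is either of abelian type or satisfies an analogue of \eqref{e.LV}?
\end{ques}

\subsection{Number fields and small level}

Theorem \ref{t.LV} is the only place where the ground field $\QQ$ is essential. An extension of it to a number field $K$, with the same numerical hypotheses, would extend Theorem \ref{t.main} to $K$.

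For a given type, \eqref{e.LV} can be tested directly from \eqref{e.product}, and the constants in \S\ref{s.hodge} were chosen for simplicity.

\begin{ques}
(1) What is the smallest $\nu_0$ for which the conclusions of Proposition \ref{p.numerical} hold?\\
(2) Does Question \ref{q.generic} have a positive answer for intersections of four quadrics of large dimension?
\end{ques}

\bigskip

\end{document}
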